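# Sparsifying flips and merge sequences without losing the radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drabik, Dumas, Mählmann, Przybyszewski and Toruńczyk proved that a $K_{t,t}$-free graph with radius-$(3r+1)$ merge-width $d$ has radius-$r$ separation-width $O(t^3d^2)$. We prove the bound $O(td^2)$ assuming only that the radius-$r$ merge-width is $d$. The radius and the dependence on $t$ are optimal. For $r$-admissibility we prove the tight bound $O(td)$. We also improve their flip sparsification lemma from multiplicative distortion $3$ to additive distortion $2$. For flips with $k$ parts, the optimal number of deletions achieving this is $\Theta(k^2t+kt^2/\log t)$.

## 1. Introduction

Graphs are finite and simple, and *$K_{t,t}$-free* refers to subgraphs. Throughout, $t\ge2$ and $r\ge1$ are integers. For a partition $\mathcal P$ of $V(G)$, a *$\mathcal P$-flip* of $G$ is obtained by complementing adjacency between some pairs of parts, possibly equal. We write $\mathrm{mw}_r$ for radius-$r$ merge-width, defined in Section 2.

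For $v\notin S$, let $\mathrm{sep}_r(v/S)$ be the set of vertices of $S$ reachable from $v$ by a path of length at most $r$ with no inner vertex in $S$. Each of the following parameters is minimized over all vertex orders.

- The *separation-width* $\mathrm{sw}_r$ is the maximum of $|\mathrm{sep}_r(v/S)|$ over prefixes $S$ and vertices $v\notin S$.
- The *strong coloring number* $\mathrm{scol}_r$ is the maximum of $1+|\mathrm{sep}_r(v/\{u:u<v\})|$ over vertices $v$.
- The *admissibility* $\mathrm{adm}_r$ is the maximum number of paths of length at most $r$ that start at one vertex $v$, are otherwise disjoint, and end before $v$.

Thus $\mathrm{adm}_r\le \mathrm{scol}_r-1\le\mathrm{sw}_r$.

### Previous results

Dreier and Toruńczyk [3], building on [7], proved that $K_{t,t}$-free classes of bounded merge-width have bounded expansion. They also showed that, in such classes, bounded $\mathrm{mw}_1$ is equivalent to bounded degeneracy. To my knowledge, the best quantitative results are the two main results of Drabik et al. [2]. For a $K_{t,t}$-free graph $G$, they are as follows.

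1. For every partition $\mathcal P$ into $k$ parts, there is a set $S$ of at most $kt^2$ vertices such that $\mathrm{dist}_H\le3\,\mathrm{dist}_{G-S}$ on $V(G)\setminus S$, for every $\mathcal P$-flip $H$ [2, Section 3].
2. $\mathrm{sw}_r(G)=O\big(t^3\,\mathrm{mw}_{3r+1}(G)^2\big)$ [2, Section 6].

### New results

In Theorems 1–3, $G$ is $K_{t,t}$-free.

**Theorem 1.**

- (a) $\mathrm{sw}_r(G)\le 70(t-1)\,\mathrm{mw}_r(G)^2$.
- (b) $\mathrm{sw}_r(G)\le 40\,\dfrac{t^2}{\ln t}\,\mathrm{mw}_{3r}(G)$.

Each part strengthens result 2. The orders are computable in polynomial time from a construction sequence. Since $\mathrm{mw}_r$ is bounded in terms of $\mathrm{sw}_{r+1}$ [2, 3], part (a) places $\mathrm{mw}_r$ between two consecutive levels of the sparse hierarchy.

**Theorem 2.** $\mathrm{adm}_r(G)\le 21(t-1)\,\mathrm{mw}_r(G)$.

**Theorem 3.** Let $\mathcal P$ be a partition of $V(G)$ into at most $k$ parts. There are sets $S_0$ and $S$ such that, for every $\mathcal P$-flip $H$ of $G$:

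- (a) $|S_0|\le 8kt^2/\ln t$, and $\mathrm{dist}_H(u,v)\le3\,\mathrm{dist}_{G-S_0}(u,v)$ for all $u,v\notin S_0$.
- (b) $|S|\le 2(t-1)k^2+8kt^2/\ln t$, and
$$\mathrm{dist}_H(u,v)\le \mathrm{dist}_{G-S}(u,v)+2\qquad\text{for all }u,v\notin S.$$

**Theorem 4 (lower bounds).**

- (a) For $r\ge2$, there are $K_{2,2}$-free graphs with $\mathrm{mw}_{r-1}\le r+2$ and arbitrarily large $\mathrm{adm}_r$.
- (b) For all $r,t$ and $d\ge4$, some $K_{t,t}$-free graph has $\mathrm{mw}_r\le d$ and $\mathrm{adm}_r\ge(t-1)(d-3)$.
- (c) For all $k,t\ge2$, both size bounds in Theorem 3 are optimal up to an absolute constant factor. No bound depending only on $k,t$ permits an additive error below $2$.
- (d) For all $t,m\ge2$ and $r=10m$, some $K_{t,t}$-free graph has $\mathrm{mw}_r=O(m^2)$ and $\mathrm{sw}_r\ge(t-1)m^3/2$.

So Theorems 2 and 3 are tight, as are the radius and the dependence on $t$ in Theorem 1(a). I do not determine the best exponent of $\mathrm{mw}_r$ in Theorem 1(a). For bounds uniform in $r$, it lies between $3/2$ and $2$.

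## 2. Frames

In Sections 2–5, $G=(V,E)$ is $K_{t,t}$-free. Put
$$s=t-1,\qquad \beta=8t^2/\ln t .$$
For $R\subseteq\binom V2$, let $\mathrm{dist}_R$ and $B_R^r(v)$ denote distances and balls in $(V,R)$. A function $f$ is *Lipschitz on $R$* if $f(x)\le f(y)+1$ whenever $xy\in R$. Write $AB=\{ab:a\in A,\ b\in B,\ a\ne b\}$.

A *frame* $(\mathcal P,R)$ consists of a partition of $V$ and a set of *resolved* pairs. We require that, for all $X,Y\in\mathcal P$, possibly equal, the pairs in $XY\setminus R$ are all edges or all non-edges. The *$r$-width* of the frame is the maximum number of parts met by a ball $B^r_R(v)$.

A *construction sequence* [3] is a sequence of frames starting with the singleton partition and $R=\emptyset$, and ending with $(\{V\},\binom V2)$. Each step either merges two parts, or *resolves* two parts $A,B$, possibly equal, by adding $AB$ to $R$. Then $\mathrm{mw}_r(G)$ is the least $d$ such that all frames of some construction sequence have $r$-width at most $d$. This is equivalent to the definition used in [2].

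We use the following terms for a fixed frame.

- An edge of $G$ is *hidden* if it is not in $R$.
- For a part $X$, let $F(X)$ be the union of the parts $Y$ such that $XY$ contains a hidden edge.
- Two sets are *opposed* if one lies in a part $X$ and the other in $F(X)$.
- Vertices $a,b$ are *close* if $\mathrm{dist}_R(a,b)\le1$.
- A *link of size $N$* is a list of hidden edges $x_1y_1,\dots,x_Ny_N$ in which the $x_j$ are distinct vertices of one part and the $y_j$ are distinct. We allow $x_i=y_j$.

The two sides of a link are opposed. Our basic observation is:

> **(H)** If $A,B$ are opposed and $|A|,|B|\ge t$, then some $a\in A$ is close to some $b\in B$.

Indeed, otherwise $A$ and $B$ are disjoint and all pairs of $AB$ are unresolved. They are then all edges, giving a $K_{t,t}$.

The first lemma is a Kővári–Sós–Turán count [6].

**Lemma 5.** Consider a relation between finite sets $A,B$ such that any $t$-subset of $A$ and any $t$-subset of $B$ contain a related pair. If $|B|\ge\beta$, then fewer than $\beta/2$ elements of $A$ are related to fewer than $t$ elements of $B$.

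*Proof.* Let $n=|B|\ge\beta\ge4t$, and choose a uniformly random $t$-subset $T$ of $B$. An element related to fewer than $t$ elements of $B$ is related to none of $T$ with probability at least
$$(1-2t/n)^t\ge e^{-4t^2/n}\ge t^{-1/2}.$$
For each $T$, at most $s$ elements of $A$ are related to none of $T$. Hence there are at most $s\sqrt t<\beta/2$ elements of the stated kind. ∎

**Lemma 6.** Let $x_1y_1,\dots,x_Ny_N$ be a link.

- (a) If $f:V\to\mathbb R$ is Lipschitz on $R$ and $f(y_j)>f(x_j)+1$ for all $j$, then $N\le2s$. The same holds with $x_j$ and $y_j$ interchanged.
- (b) If $\mathrm{dist}_R(x_j,y_j)>3$ for all $j$, then $N<\beta$.

*Proof.* (a) Suppose $N\ge2t-1$, and sort the edges by nondecreasing $f(x_j)$. For $i\le t\le j$ we have $f(y_j)>f(x_i)+1$, so $x_i$ and $y_j$ are not close. This contradicts (H). For the second statement, use $-f$.

(b) Suppose $N\ge\beta$. Apply Lemma 5, in both directions, to closeness between the two sides of the link. For some $j$, each of $x_j,y_j$ is close to at least $t$ vertices of the other side. Applying (H) to these two sets gives $\mathrm{dist}_R(x_j,y_j)\le3$. ∎

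The next lemma is the source of the linear dependence on $t$.

**Lemma 7.** Suppose the frame has $r$-width at most $d$. Let $A,B$ be opposed, with $|A|\ge2s$. Suppose each $b\in B$ is assigned a part $Z_b$ with $\mathrm{dist}_R(b,Z_b)\le r-1$, and no part is assigned more than $q$ times. Then $|B|\le(2q+3s)d$.

*Proof.* Greedily combine whole fibers of $b\mapsto Z_b$ into groups of size between $t$ and $q+s$, leaving at most $s$ vertices over. Let $g$ be the number of groups.

By (H), for each group all but at most $s$ vertices of $A$ are close to a member of that group. This is at least half of $A$. So some $a\in A$ is close to members of at least $g/2$ groups.

Different groups are assigned disjoint sets of parts, so $B^r_R(a)$ meets at least $g/2$ parts. Thus $g\le2d$, and $|B|\le2d(q+s)+s\le(2q+3s)d$. ∎

## 3. Separation-width

List a construction sequence in **reverse** order as $(\mathcal P_0,R_0),\dots,(\mathcal P_\ell,R_\ell)$. The sets $R_i$ decrease, and each part of $\mathcal P_i$ is a union of at most two parts of $\mathcal P_{i+1}$.

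Enlarging the resolved set of a frame gives another frame. We will enlarge each $R_i$ until all links are small, and then apply the following lemma.

**Lemma 8.** Let $\Gamma_0\supseteq\dots\supseteq\Gamma_\ell=\emptyset$ satisfy $R_i\subseteq\Gamma_i\subseteq\binom V2$, and let $\nu\ge1$ be an integer. Suppose each frame $(\mathcal P_i,\Gamma_i)$ has $r$-width at most $d$ and no link of size greater than $\nu$. Then $\mathrm{sw}_r(G)\le5\nu d$.

*Proof.* The edge sets $\Lambda_i=E\setminus\Gamma_i$ increase with $i$. Greedily choose $M_0\subseteq\dots\subseteq M_\ell$ so that $M_i$ is a maximal matching of $\Lambda_i$. Put
$$S_i=V(M_i)\cup\{x:\deg_{\Lambda_i}(x)>\nu\},\qquad S_{\ell+1}=V .$$
These sets increase, $S_0=\emptyset$, and $S_i$ meets every edge of $\Lambda_i$.

For $X\in\mathcal P_i$, we claim that
$$|S_i\cap X|\le2\nu. \tag{1}$$
The matched vertices in $X$ form a link with their partners, so there are at most $\nu$ of them. If $\nu+1$ vertices of $X$ had $\Lambda_i$-degree above $\nu$, we could greedily give them distinct partners and obtain a link of size $\nu+1$. This proves (1).

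Order $V$ so that every $S_i$ is a prefix. Let $S$ be any prefix and let $v\notin S$. Choose $i\le\ell$ with $S_i\subseteq S\subseteq S_{i+1}$. Each part of $\mathcal P_i$ contains at most $4\nu$ vertices of $S$. For $i<\ell$ this follows from (1) at step $i+1$, and for $i=\ell$ the parts are singletons. Therefore at most $4\nu d$ vertices of $\mathrm{sep}_r(v/S)$ lie in $B^r_{\Gamma_i}(v)$.

It remains to count the vertices $u\in\mathrm{sep}_r(v/S)\setminus B^r_{\Gamma_i}(v)$. Let $C=B^{r-1}_{\Gamma_i}(v)\setminus S$. For each of the at most $d$ parts $W$ meeting $C$, fix a vertex $c_W\in W\cap C$.

Given such a vertex $u$, let $w$ be its predecessor on a witnessing path from $v$. The subpath from $v$ to $w$ avoids $S_i$, so its edges lie in $\Gamma_i$. Hence $w\in C$. Let $W$ be the part containing $w$.

As $u\notin B^r_{\Gamma_i}(v)$, neither $wu$ nor $c_Wu$ belongs to $\Gamma_i$. Since $wu\in E$, the frame condition gives $c_Wu\in\Lambda_i$. Each $c_W$ lies outside $S_i$, and so has $\Lambda_i$-degree at most $\nu$. There are thus at most $\nu d$ such vertices $u$. ∎

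**Proof of Theorem 1(b).** Take a sequence witnessing $\mathrm{mw}_{3r}(G)=d$. Let $\Gamma_i$ consist of the pairs at $R_i$-distance at most $3$. Then $(\mathcal P_i,\Gamma_i)$ has $r$-width at most $d$. By Lemma 6(b), Lemma 8 applies with $\nu=\lfloor\beta\rfloor$. ∎

**Proof of Theorem 1(a).** Take a sequence witnessing $\mathrm{mw}_r(G)=d$. For $Z\in\mathcal P_i$, define
$$f_{i,Z}(x)=\min\{\mathrm{dist}_{R_i}(x,Z),\,r+1\},$$
and put
$$\Gamma_i=\Big\{xy\in\tbinom V2:\ |f_{i,Z}(x)-f_{i,Z}(y)|\le1\text{ for every }Z\in\mathcal P_i\Big\}.$$
Clearly $R_i\subseteq\Gamma_i$. Also $\Gamma_\ell=\emptyset$, because $f_{\ell,\{x\}}$ is $0$ at $x$ and $r+1\ge2$ elsewhere. We check the remaining hypotheses of Lemma 8.

*Width.* If $B^r_{\Gamma_i}(v)$ meets $Z$, then $f_{i,Z}(v)\le r$. So $B^r_{R_i}(v)$ also meets $Z$, and the $r$-width is still at most $d$.

*Monotonicity.* To prove $\Gamma_{i+1}\subseteq\Gamma_i$, we show that each $f_{i,Z}$ is Lipschitz on $\Gamma_{i+1}$. The Lipschitz property is preserved by taking minima and adding constants.

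If frame $i$ arises from frame $i+1$ by a merge, then $f_{i,Z}$ is the minimum of one or two functions $f_{i+1,Z'}$.

If it arises by resolving $A,B$, then
$$f_{i,Z}=\min\big\{f_{i+1,Z},\ \ f_{i+1,A}+1+\mathrm{dist}_{R_i}(B,Z),\ \ f_{i+1,B}+1+\mathrm{dist}_{R_i}(A,Z)\big\}.$$
To see this, first omit the truncation at $r+1$. The inequality "$\le$" holds because every vertex of $A$ is within $R_i$-distance $1$ of every vertex of $B$. For "$\ge$", take a shortest $R_i$-path to $Z$ and consider its first pair outside $R_{i+1}$, if there is one. Truncating both sides gives the formula.

*Links.* A link $x_1y_1,\dots,x_Ny_N$ of $(\mathcal P_i,\Gamma_i)$ is also a link of $(\mathcal P_i,R_i)$, and we work in the latter frame. For each $j$, choose a part $Z_j$ with
$$|f_{i,Z_j}(x_j)-f_{i,Z_j}(y_j)|\ge2.$$
Let $J$ be the set of indices for which the value at $x_j$ is the smaller one. For $j\in J$ this value is at most $r-1$, so $\mathrm{dist}_{R_i}(x_j,Z_j)\le r-1$. By Lemma 6(a), each part occurs as $Z_j$ for at most $2s$ indices $j\in J$.

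If $|J|\ge2s$, apply Lemma 7 with $A=\{y_j:j\in J\}$, $B=\{x_j:j\in J\}$ and $q=2s$. In either case $|J|\le7sd$. Interchanging the two sides bounds the remaining indices in the same way. Hence $N\le14sd$.

Lemma 8 with $\nu=14sd$ gives $\mathrm{sw}_r(G)\le70sd^2$. ∎

## 4. Admissibility

We stop the construction sequence when a part first contains many vertices of a given set, a standard device (see [4]). We then reroute a family of paths through resolved pairs.

**Proof of Theorem 2.** Let $d=\mathrm{mw}_r(G)$. We show that every nonempty $U\subseteq V$ contains a vertex $v$ with at most $21sd$ paths of length at most $r$ to $U\setminus\{v\}$ that are disjoint apart from $v$. Repeatedly placing such a vertex last among the remaining vertices gives the required order.

The claim is trivial if $|U|<2s$. Otherwise, run an optimal construction sequence from the singletons until some part $X$ first contains at least $2s$ vertices of $U$. Call this frame $(\mathcal P,R)$. Every part contains at most $4s$ vertices of $U$.

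Choose $v\in X\cap U$, and consider $N$ paths as above. Orient them away from $v$, and let $h(z)$ be the distance from $v$ to $z$ along its path. Deleting $v$ leaves $N$ disjoint directed paths. Let $B$ be their set of initial vertices.

Fix a part $Y$. The hidden arcs with tail in $Y$ form a link $x_1y_1,\dots,x_ny_n$. Form an auxiliary bipartite graph on separate copies of its two sides, joining $x_i$ to $y_j$ if they are close and $h(x_i)<h(y_j)$.

This graph has a matching of size at least $n-2s$. Otherwise, by König's theorem, some vertex cover misses both $x_j$ and $y_j$ for $2t-1$ indices $j$. Sort these indices by $h(x_j)$. Applying (H) to the first $t$ tails and the last $t$ heads gives an uncovered edge, a contradiction.

For every part $Y$, replace the hidden arcs with tail in $Y$ by such a matching. In the resulting digraph:

- all arcs belong to $R$ and strictly increase $h$;
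- all indegrees and outdegrees are at most one;
- the vertices of $B$ have indegree zero.

Following arcs from $B$ for as long as possible therefore gives $N$ disjoint $R$-paths of length at most $r-1$. Each ends in $U$ or at an unmatched tail. Let $Z_b$ be the part in which the path from $b$ ends. Each part is assigned at most $4s+2s=6s$ times.

If $vb\in R$, then $Z_b$ meets $B^r_R(v)$. There are at most $6sd$ such vertices $b$. All other vertices of $B$ lie in $F(X)$. By Lemma 7 with $A=X$ and $q=6s$, there are at most $15sd$ of them. Thus $N\le21sd$. ∎

## 5. Flips

Fix a partition $\mathcal P$ with at most $k$ parts. We first show that distances from a single set can be handled with no loss.

**Lemma 9.** Let $A\subseteq V$ be nonempty, and let $f(x)=\max_H\mathrm{dist}_H(x,A)\in\mathbb N\cup\{\infty\}$, where $H$ ranges over all $\mathcal P$-flips of $G$. There is a set $S_A$ of at most $2sk$ vertices such that $f$ is Lipschitz on $E(G-S_A)$.

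*Proof.* List each part $Y$ by nondecreasing $f$, and put its first $\min\{s,|Y|\}$ vertices into $S_A$. If $|Y|\ge t$, let $T_Y$ consist of its first $t$ vertices, and also put the common neighbors of $T_Y$ into $S_A$. There are at most $s$ of these, so $|S_A|\le2sk$.

Let $xy$ be an edge of $G-S_A$, with $y\in Y$. Since $y\notin S_A$, the set $T_Y$ exists and $f\le f(y)$ on it. Since $x\notin S_A$, there is $y'\in T_Y\setminus N_G(x)$, possibly equal to $x$.

Let $H$ be a $\mathcal P$-flip. Either $xy\in E(H)$, or the parts of $x$ and $y$ are flipped and $\mathrm{dist}_H(x,y')\le1$. In both cases $\mathrm{dist}_H(x,A)\le f(y)+1$. Maximizing over $H$ gives $f(x)\le f(y)+1$. ∎

**Proof of Theorem 3.** For (a), we use the argument of [2] with a sharper threshold. Let $S_0$ contain every part of size less than $\beta$. For every other part $Y$, add the vertices $x$ with $|Y\setminus N_G(x)|<t$. Lemma 5, applied to the relation "equal or non-adjacent" between $V$ and $Y$, gives $|S_0|\le k\beta$.

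Suppose the parts $X,Y$ are flipped in $H$. Then
$$\mathrm{dist}_H(x,y)\le3\qquad\text{for all }x\in X\setminus S_0,\ y\in Y\setminus S_0. \tag{2}$$
Indeed, $Y\setminus N_G(x)$ and $X\setminus N_G(y)$ each have at least $t$ elements. They therefore contain vertices $y'$ and $x'$, respectively, that are equal or non-adjacent in $G$. Consecutive vertices of $x,y',x',y$ are equal or adjacent in $H$. This proves (2), and (a) follows edge by edge.

For (b), we preserve distances from a few sets, in the spirit of additive spanners [1]. Let $S$ be the union of $S_0$ and the sets $S_{Y\setminus S_0}$ given by Lemma 9, over all parts $Y\not\subseteq S_0$. Then $|S|\le k\beta+2sk^2$.

Consider a path of length $L$ from $u$ to $v$ in $G-S$. If it lies in $H$, we are done. Otherwise, let $xy$ be its first edge outside $H$. Say $x$ is $i$ steps from $u$, and $y\in Y$.

Apply Lemma 9 with $A=Y\setminus S_0$. Since $f(y)=0$, we have $f(v)\le L-i-1$. So some $y'\in Y\setminus S_0$ satisfies $\mathrm{dist}_H(y',v)\le L-i-1$. By (2), $\mathrm{dist}_H(x,y')\le3$. Hence
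$$\mathrm{dist}_H(u,v)\le i+3+(L-i-1)=L+2. \qquad ∎$$

## 6. Lower bounds

Let $G^{(s)}$ be obtained from $G$ by replacing each vertex with $s=t-1$ pairwise non-adjacent twins. We use three facts about this blow-up.

1. *If $G$ is $K_{2,2}$-free, then $G^{(s)}$ is $K_{t,t}$-free.* The sides of a $K_{t,t}$ would project to two disjoint, completely adjacent sets of size at least two.
2. *$\mathrm{mw}_r(G^{(s)})\le\mathrm{mw}_r(G)$.* Merge each twin class and resolve it with itself. Then follow a construction sequence of $G$.
3. *$\mathrm{sw}_r(G^{(s)})\ge s\cdot\mathrm{sw}_r(G)$.* Given an order of $G^{(s)}$, order the vertices of $G$ by their last copies. A prefix $S$ then consists of the vertices whose copies all lie in some prefix $S'$. Every other vertex has a copy outside $S'$. So paths witnessing $\mathrm{sep}_r(v/S)$ lift to paths reaching all $s$ copies of their ends.

### 6.1. Proof of Theorem 4(a) and (b)

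For $p\ge2$, obtain $G_{n,p}$ from $K_n$ by replacing each edge with a path of length $p$. This graph is $K_{2,2}$-free. In any order, the last branch vertex shows that $\mathrm{adm}_p(G_{n,p})\ge n-1$.

Build a construction sequence by treating the paths one at a time. Resolve the edges of the current path, then merge its inner vertices with those of all earlier paths. At the end, merge everything and resolve the remaining pairs.

A ball of radius $p-1$ meets at most two branch vertices, at most $p-1$ inner vertices of the current path, and the accumulated part. So $\mathrm{mw}_{p-1}(G_{n,p})\le p+2$, proving (a).

For $p=2$, the same sequence has width at most $n+2$ at every radius. In $G_{n,2}^{(s)}$, the last of all copies of branch vertices shows that $\mathrm{adm}_2\ge s(n-1)$. Taking $n=d-2$ proves (b) for $r\ge2$.

For $r=1$, take a $(d-1)$-regular graph of girth at least five. Resolving all its edges first gives $\mathrm{mw}_1\le d$. Its blow-up has minimum degree $s(d-1)$, and hence $\mathrm{adm}_1\ge s(d-1)$. ∎

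### 6.2. Proof of Theorem 4(c)

*The additive constant.* Take a perfect matching between two parts, and flip this pair of parts. The ends of each matching edge are now at distance at least $3$. An additive error below $2$ therefore requires deleting an end of every matching edge.

*The term $kt^2/\log t$.* We use the pseudo-random triangle-free subgraph theorem of Guo and Warnke [5, Section 1.3], with host graph $K_n$. It gives a constant $C$ such that, for all large $n$, some triangle-free graph on $n$ vertices has an edge between any two disjoint sets of size $\lceil C\sqrt{n\log n}\rceil$.

Hence there is a triangle-free graph $T$ on $n=\Omega(t^2/\log t)$ vertices with an edge between any two disjoint sets of size $\lfloor t/2\rfloor$. For bounded $t$, a single vertex suffices.

Define a bipartite graph with sides $\{x_a\}$ and $\{y_a\}$, indexed by $V(T)$. Join $x_a$ to $y_b$ exactly when $ab\notin E(T)$, including when $a=b$. Any two $t$-sets of indices contain disjoint subsets of size $\lfloor t/2\rfloor$, so this graph is $K_{t,t}$-free.

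After flipping the two sides, $x_a$ and $y_a$ are at distance greater than $3$, since $T$ has no loops or triangles. Either conclusion of Theorem 3 therefore requires deleting an end of each edge $x_ay_a$. Taking $\lfloor k/2\rfloor$ disjoint copies forces $\Omega(kt^2/\log t)$ deletions.

*The term $k^2t$.* For $k<4$ the previous bound suffices. Otherwise let $n=\lfloor k/4\rfloor$, and take $n^2$ disjoint paths
$$x_{ab}\,y_{ab}\,x'_{ab}\,y'_{ab}\qquad(a,b\in[n]).$$
The parts are $X_a=\{x_{ab}\}_b$, $Y_a=\{y_{ab}\}_b$, $X'_b=\{x'_{ab}\}_a$ and $Y'_b=\{y'_{ab}\}_a$. Flip all pairs $(X_a,Y_a)$ and $(X'_b,Y'_b)$.

In the flipped graph, a path from $x_{ab}$ to $y'_{ab}$ uses an odd number of the middle edges $y_{ij}x'_{ij}$. If it uses one, that edge is $y_{ab}x'_{ab}$, and the length is at least $3+1+3$. If it uses at least three, the length is again at least $7$, because the middle edges are disjoint and avoid both ends of the path.

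Distance $3$ has thus become at least $7$. In the blow-up, additive error $2$ requires deleting a whole twin class from each of the $n^2$ paths. This takes $sn^2=\Omega(k^2t)$ deletions. The larger of the two lower bounds is at least half their sum. ∎

### 6.3. Proof of Theorem 4(d)

By the blow-up facts, it suffices to treat $t=2$.

**Construction.** Let $q=m^2$ and $r=10m$. For a word $\lambda\in[q]^m$, write $\lambda|k$ for its prefix of length $k$. A *line in direction $k$* is a set of $q$ words that agree outside coordinate $k$. For every nonempty prefix $z$, create a set $A_z$ of $m$ *terminals*.

A *gadget* consists of the following. Every added path has new inner vertices.

- For each word $\lambda$, there is a *block* of $m$ disjoint edges $x_{\lambda k}y_{\lambda k}$, $k\in[m]$, called *gates*. Join $y_{\lambda k}$ to each terminal of $A_{\lambda|k}$ by a path of length $2k+1$. The block and the inner vertices of these paths form its *zone*.
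- For each line $L$, say in direction $k$, there are two *hubs* $v_L,w_L$. For every $\lambda\in L$, join $v_L$ to $x_{\lambda k}$ by a path of length $r-2k-2$, and join $w_L$ to each vertex of block $\lambda$ by a path of length $r$. These paths are *spokes*. Each is longer than $r/2$.

For each terminal $a$, take $m^3$ gadgets. All gadgets share the terminals and are otherwise disjoint. In the gadgets belonging to $a$, join every hub and every inner vertex of a spoke to $a$ by a path of length $r$, called a *tether*.

Every cycle contains a tether or at least two of the other added paths. So the graph is $K_{2,2}$-free.

**Separation-width.** Suppose that in some order all sets $\mathrm{sep}_r(v/S)$ have size less than $m^3/2$. Let $a$ be the last terminal, and let $S$ be the prefix ending at $a$.

Some gadget belonging to $a$ has no hub or inner spoke vertex in $S$. Otherwise, the tethers give $|\mathrm{sep}_r(a/(S\setminus\{a\}))|\ge m^3$. Work in this gadget, and call a gate *blocked* if it meets $S$.

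For each line $L$, the bound at $w_L$ shows that fewer than half of the $qm=m^3$ gates in its blocks are blocked. Thus fewer than half of all gates are blocked.

Each gate is joined by a spoke to exactly one hub $v_L$. So some $v_L$ is joined to more than $q/2$ unblocked gates. Beyond each of these gates, $m$ paths lead to terminals, at total length $r$ from $v_L$. All these paths are disjoint after leaving the gates, and all terminals lie in $S$. Hence $|\mathrm{sep}_r(v_L/S)|>m^3/2$, a contradiction.

**Merge-width.** We pass through an intermediate frame $(\mathcal Q,R^*)$. Its parts are:

- the sets $\{a\}$ and $N(a)$, for each terminal $a$;
- the two sides $\{x_{\lambda k}\}_k$ and $\{y_{\lambda k}\}_k$ of each block;
- the set $D$ of all remaining vertices.

The set $R^*$ consists of all edges other than gates and edges at terminals, together with the non-edges between the two sides of each block.

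*From this frame to the end.* Process the words $\lambda$ in lexicographic order. In each gadget in turn, *open* block $\lambda$: resolve its two sides with each other and merge them into $D$. Blocks not yet opened are *closed*.

As soon as all blocks with prefix $z$ are open, treat each $a\in A_z$ by resolving $\{a\}$ with $N(a)$ and merging both into $D$. At the very end, resolve $D$ with itself. All edges at $D$ are always resolved, so every state is a frame.

While $\lambda$ is processed, call the following $O(m^2)$ parts *common*: $D$, the sides of the current block, and the parts $\{a\}$ and $N(a)$ for $a\in\bigcup_kA_{\lambda|k}$. The zones of open blocks lie in common parts. So do the terminals that are not isolated in the resolved graph, together with their neighborhoods. Terminals attached to a closed zone are isolated in the resolved graph.

We bound the number of parts in an $r$-ball, first ignoring tethers. No path of length at most $r$ traverses two whole spokes. The cases for the center are as follows.

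- From a closed zone, the ball stays within that zone and $D$. It meets at most $m^2+3$ parts.
- From an open zone or a non-isolated terminal, it meets only common parts.
- From $w_L$, it meets at most $2q+1$ parts.
- From $v_L$, with $L$ in direction $k$, it meets common parts, at most $2q$ sides, and some parts $N(a)$ reached through closed blocks $\mu\in L$. Reaching $N(a)$ in this way, for $a\in A_{\mu|j}$, requires
$$(r-2k-2)+\mathrm{dist}_R(x_{\mu k},y_{\mu j})+2j\le r.$$
The middle term is at least $1$, and at least $3$ when $j=k$. Hence $j<k$. All words of $L$ share these prefixes, so at most $m^2$ such parts occur.
- From an inner spoke vertex, the ball lies within $D$ and the balls around the two ends of the spoke.

Now restore the tethers. Suppose the center is not an inner tether vertex. A path of length at most $r$ that enters a tether cannot continue beyond it. If it enters from the terminal, it meets only common parts there. If it enters from the other end, it leaves $D$ only when the center is equal or adjacent to that end. The center's gadget then determines the terminal, so at most two further parts occur.

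A ball centered inside a tether lies within that tether and the balls around its ends. Thus all these frames have $r$-width $O(m^2)$.

*From the singletons to this frame.* To *place* a vertex means to merge it with the previously placed vertices of its part of $\mathcal Q$. We resolve only pairs of $R^*$, between singletons. We place a vertex only after all its $R^*$-pairs are resolved. This preserves the frame condition.

First treat the tethers one at a time, resolving their $R^*$-edges and placing their inner vertices. Then treat the blocks one at a time. For each block, treat its spokes and terminal paths one at a time in the same way, then resolve the non-edges between its sides and place its vertices. Finally, place the hubs.

Every ball is contained in an $R^*$-ball, so its placed vertices occupy $O(m^2)$ parts. If it contains more than one unplaced vertex, each of these is a hub or lies in the current path or block.

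A ball contains at most $2m$ hubs. Indeed, distinct hubs are at $R^*$-distance greater than $r$, and each component of $(V,R^*)$ minus the hubs is adjacent to at most $2m$ hubs. So a ball contains $O(m)$ unplaced vertices. Therefore $\mathrm{mw}_r=O(m^2)$. ∎
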